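\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Area varieties and Monsky polynomials for any number of collinearity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams and Pommersheim showed that the areas in a triangulated $n$-gon of fixed shape, subject to at most one non-separating collinearity condition, fill a variety of codimension $n-3$. We allow any number of conditions, which may intersect and may separate. For every shape with $n\le5$, and for general shapes with $n\ge6$, we prove that a component of the space of drawings has an area variety of codimension $n-3$ if and only if no set of its triangles cancels; otherwise the codimension is larger. A restriction on the shape is necessary for every $n\ge6$. For quadrilaterals we give a combinatorial hypothesis under which there is a canonical such component, and hence a canonical Monsky polynomial.
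\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Monsky \cite{monsky} proved that a square has no dissection into an odd number of triangles of equal area. Abrams and Pommersheim \cite{AP14} approached this fact through the set of all area vectors that one combinatorial type can produce. They draw a triangulated $n$-gon in $\C^2$ with a boundary of fixed shape, and they allow one \emph{collinearity condition}, which flattens a contiguous set of triangles. Their main theorem says that if the condition is non-separating, then the area vectors fill an irreducible projective variety of codimension $n-3$. For a square this is a hypersurface, and they call its equation the \emph{Monsky polynomial}.

Even very small dissections can need more than one condition.

\begin{example}
In a square $PQRS$, let $u$ move on the line $PQ$ and let $v$ move on the line $QR$. The areas $A,B,C,D$ of $SPu$, $uQv$, $vRS$, $Suv$ satisfy
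$$D^2-(A+B+C)^2+4AC=0.$$
The two conditions $\{P,u,Q\}$ and $\{Q,v,R\}$ intersect.
\end{example}

Intersecting conditions are proposed in \cite[\S3]{AP14} as the general setting for the theory, and two obstacles are identified there. The space of drawings may be reducible, and incidence theorems may give it an unexpected dimension.

\begin{question}\label{q}
When there are many conditions, which components of the space of drawings have an area variety of codimension $n-3$?
\end{question}

Three later results bear on this. In \cite{AP22} the generic drawings of a square with many conditions are shown to form an irreducible rational variety. In \cite{AP23} it is shown that each irreducible factor of a specialization of a Monsky polynomial is realized by some family of drawings. Frolov \cite{frolov} proved that a polygon has only finitely many dissections with prescribed areas. Frolov's theorem is about classical dissections, whose areas are positive, and a component need not contain any of these \cite{AP22}. As far as we know, Question \ref{q} has remained open even for the square.

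\subsection{Results}
Call a set of oriented triangles \emph{null} if their sides cancel along every line. The triangles enclosed by a separating condition are an example. The areas in a null set add up to zero, which is an extra relation. Our main result, Theorem \ref{thm:main}, says that nothing else can go wrong:

\begin{quote}\emph{If the boundary shape is tight, then every component of the space of drawings has an area variety of codimension at least $n-3$. Equality holds if and only if the component has no null set.}
\end{quote}

Here an $n$-gon is \emph{tight} if it is not a signed sum of fewer than $n-2$ triangles. In Theorem \ref{thm:tight} we show that all shapes with $n\le5$ are tight, as are all convex polygons inscribed in an ellipse and a dense open set of shapes for each $n$. The theorem of \cite{AP14} for one condition needs no such hypothesis. With three conditions, however, its conclusion fails for some shapes for every $n\ge6$ (Example \ref{ex:pinwheel}).

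We then turn to quadrilaterals. It is suggested in \cite[\S3]{AP14} that the space of drawings should be irreducible when any two conditions share at most one vertex. This is false (Example \ref{ex:reducible}), and Theorem \ref{thm:square} gives a corrected statement: if the conditions also have no interior vertices and do not separate, then the nondegenerate drawings without null sets form an irreducible variety. It is nonempty unless there is an obvious obstruction, and its areas satisfy exactly one irreducible relation.

For a classical dissection we obtain codimension $n-3$ for every convex polygon (Theorem \ref{thm:classical}). We also settle Questions 1 and 2 of \cite{AP22}, reading ``close to'' as ``a limit of.'' Every classical dissection of a square is a limit of generic ones (Corollary \ref{cor:generic}), but some generalized dissections are not (Example \ref{ex:null}).

\subsection{Further remarks}
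We take limits using valuations, as in \cite{monsky,CSW,AP24}. The appearance of a vanishing subsum of areas when a drawing escapes to infinity was discovered in \cite[Main Theorem 3]{AP23}. The difficulty in Question \ref{q} is that the conditions might force such a subsum to vanish identically. We handle this by moving the line at infinity, using the moment generating function of a triangle (see \cite{GPSS}). Counting simplices by hyperbolic volume is an idea of Sleator, Tarjan and Thurston \cite{STT}. Building a drawing one element at a time, as we do in Section \ref{sec:squares}, follows \cite{AP14,AP22}.

Two problems remain open. When null sets are present, we give only a lower bound for the codimension. Also, we do not know whether every convex polygon is tight.

\section{Triangulations and their drawings}

Let $T$ be an oriented simplicial complex homeomorphic to a disk. Its boundary vertices $P_1,\dots,P_n$ are its \emph{corners}. A set of triangles of $T$ is \emph{contiguous} if it spans a connected subgraph of the dual graph. We use the following definition from \cite{AP22}.

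\begin{defn}[Triangulation]
A \emph{triangulation} $\T$ consists of $T$ and pairwise disjoint contiguous sets of triangles $S_1,\dots,S_c$. The set $C_j$ of vertices of the triangles in $S_j$ is called a \emph{condition}.
\end{defn}

The $C_j$ may overlap in any way. For instance, we may take each $S_j$ to be a single triangle and so flatten an arbitrary set of triangles.

A \emph{shape} is a tuple $\Pi=(z_1,\dots,z_n)$ of points of $\C^2$, no three collinear. A \emph{drawing} is a map $\rho$ from the vertices of $T$ to $\C^2$ such that $\rho(P_i)=z_i$ and each $\rho(C_j)$ lies in a line. The drawings form an affine algebraic set $X_\Pi(\T)$. (In \cite{AP14} the boundary may be any affine image of $\Pi$. Pinning it removes six dimensions and does not affect ratios of areas.)

Let $X$ be an irreducible variety of drawings. A triangle is \emph{living} on $X$ if its signed area is not identically zero there. If there are $m$ living triangles, then the \emph{area variety} $V(X)$ is the closure in $\PP^{m-1}$ of the set of their area vectors.

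To define cancellation, let $K$ be any field containing $\C$. A \emph{flag} is a pair $(p,\lambda)$ consisting of a point and a line through it in $\PP^2(K)$. In the free abelian group on flags, put
$$\langle p,q\rangle=(q,\overline{pq})-(p,\overline{pq})\quad(p\ne q),\qquad \langle p,p\rangle=0.$$
A \emph{triangle} is any ordered triple $\D=(u,v,w)$ of points. It is \emph{degenerate} if they are collinear and \emph{affine} if they lie in $K^2$. Set
$$[\D]=\langle u,v\rangle+\langle v,w\rangle+\langle w,u\rangle,\qquad
[\Pi]=\sum_{i}\langle z_i,z_{i+1}\rangle=\sum_{i=2}^{n-1}[(z_1,z_i,z_{i+1})].$$
Then $[\D]=0$ exactly when $\D$ is degenerate, and $[\Pi]\neq0$.

\begin{defn}[Null set]
A nonempty collection of nondegenerate triangles is \emph{null} if the sum of their classes $[\D]$ is zero. A \emph{null set of $X$} is a set of living triangles that is null in a general drawing of $X$.
\end{defn}

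\section{Signed dissections}

A \emph{signed dissection} of $\Pi$ is a tuple of triangles with $\sum[\D_i]=[\Pi]$. The triangles of a drawing form one, because interior edges cancel. Degenerate triangles may always be discarded.

Represent $(x,y)\in K^2$ by the vector $(1,x,y)$. For a triangle $\D=(u,v,w)$ and a variable linear form $\ell$ on $K^3$, let
$$\Phi_\D(\ell)=\frac{\det(u,v,w)}{2\,\ell(u)\ell(v)\ell(w)}.$$
This does not depend on the representatives. It is the signed area of $\D$ in the affine plane $\ell=1$, and it is the usual area when $\ell$ is the first coordinate.

\begin{lem}\label{lem:transform}
For integers $c_i$, we have $\sum c_i[\D_i]=0$ if and only if $\sum c_i\Phi_{\D_i}=0$.
\end{lem}

\begin{proof}
Fix a point $o$, and a point $o_\lambda$ on each line $\lambda$. Consider the homomorphism $(p,\lambda)\mapsto\Phi_{(o,o_\lambda,p)}$. By additivity of signed area it sends $\langle p,q\rangle$ to $\Phi_{(o,p,q)}$, and hence $[\D]$ to $\Phi_\D$. This proves one direction.

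For the other, discard degenerate triangles and fix a point $p$. Choose coordinates so that $p=(1,0,0)$ and every other vertex has the form $(*,1,*)$. Multiply the identity by $2\ell(p)$ and set $\ell=(0,s,-1)$. Only triangles with a vertex at $p$ contribute. The triangle $(p,(*,1,a),(*,1,b))$ contributes
$$\frac{b-a}{(s-a)(s-b)}=\frac1{s-b}-\frac1{s-a}.$$
So the residues of the sum are the coefficients in $\sum c_i[\D_i]$ of the flags at $p$, and these must vanish.
\end{proof}

In particular, the areas in an affine signed dissection add up to $\Area(\Pi)$, and those in an affine null set add up to zero. Clearing denominators shows that $\sum c_i[\D_i]=0$ is a Zariski closed condition on the vertices.

Now let $\OO\supset\C$ be a valuation ring of $K$, with residue field $k$. Each point of $\PP^2(K)$ has a representative in $\OO^3$ with a unit coordinate, so it has a reduction in $\PP^2(k)$. We denote reduction by a bar. An affine triangle is \emph{bounded} if its vertices lie in $\OO^2$.

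\begin{lem}\label{lem:reduce}
\begin{enumerate}
\item[(a)] If $\sum c_i[\D_i]=0$, then $\sum c_i[\bar\D_i]=0$.
\item[(b)] Let $\D$ be affine with area $A\in\OO$. If $\D$ is bounded, then $\bar\D$ is affine with area $\bar A$. Otherwise $\bar\D$ is degenerate. In particular $\bar\D$ is degenerate whenever $\bar A=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Use representatives as above. For (a), clear denominators in the identity of Lemma \ref{lem:transform} and reduce. Each factor $\ell(v)$ reduces to a nonzero linear form, so we may divide again.

For (b), the representative of a vertex $v=(x,y)$ is $e_v(1,x,y)$, where $e_v\in\OO$ is a unit exactly when $v\in\OO^2$. The determinant of the three representatives is $2e_ue_ve_wA$.
\end{proof}

The next corollary is a form of the results of \cite{AP23,frolov} mentioned in the introduction.

\begin{cor}\label{cor:finite}
Let $A_1,\dots,A_m\in\C$ have no vanishing nonempty subsum. Then a shape $\Pi$ has only finitely many signed dissections into triangles in $\C^2$ with these areas.
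\end{cor}

\begin{proof}
Otherwise there is an irreducible curve of them. Some coordinate has a pole at some place of its function field, and there the set $B$ of unbounded triangles is nonempty. By Lemma \ref{lem:reduce} the other triangles reduce to an affine signed dissection of $\Pi$ with the same areas as before. Hence $\sum_{i\notin B}A_i=\Area(\Pi)=\sum_iA_i$, a contradiction.
\end{proof}

\section{Tight shapes}

\begin{defn}[Tight]
An $n$-gon shape is \emph{tight} if each of its signed dissections in $\PP^2(\C)$ has at least $n-2$ triangles.
\end{defn}

By the Nullstellensatz, the same bound then holds over every field containing $\C$.

\begin{thm}\label{thm:tight}
\begin{enumerate}
\item[(a)] Every shape with $n\le5$ is tight.
\item[(b)] A real convex polygon is tight if some ellipse meets each of its sides in two interior points. In particular, convex polygons inscribed in an ellipse are tight.
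\item[(c)] For each $n$, the tight shapes form a nonempty Zariski open set.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The class $[\Pi]$ involves $2n$ flags and a nondegenerate triangle involves six, all with coefficients $\pm1$. This settles $n\le4$. If a pentagon were the sum of two triangles, they would share exactly one flag $(p,\lambda)$. All their other flags would survive, so $p$ and two further points of $\lambda$ would be corners. But no three corners are collinear.

(b) We construct an additive invariant that is at most $\pi$ on triangles and equals $(n-2)\pi$ on $\Pi$.

Identify $\R^3$ with the traceless real $2\times2$ matrices so that the ellipse is $\{\det=0\}$, and complexify. A point $p$ off this conic acts on hyperbolic space $\HH^3$ as a half-turn. Let $\gamma(p)$ be its axis. For a line $\lambda$ not tangent to the conic, let $\gamma(\lambda)$ be the axis of its pole. If $p\in\lambda$, the two matrices anticommute. The half-turns are then distinct and commute, so their axes meet at a right angle (see \cite{fenchel}).

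Pull back the area form of the real plane $\HH^2\subset\HH^3$ by nearest point projection, and write the result as $d\eta$. The projection does not increase distances, so $|\oint\eta|$ is at most the area of any spanning disk. Choose a base point on each axis. Let $\theta(p,\lambda)$ be the integral of $\eta$ from the base point of $\gamma(\lambda)$ to that of $\gamma(p)$, taken along these two axes. Extend $\theta$ additively.

For a nondegenerate triangle on whose flags $\theta$ is defined, $\theta[\D]$ is the integral of $\eta$ around a hexagon whose consecutive sides lie on perpendicular geodesics. Its total turning $\tau$ is at most $3\pi$. By the triangle inequality for directions, this remains true when sides of length zero are deleted. If at most two sides remain, the integral is zero. If $q\ge3$ sides remain, span the polygon by a fan of $q-2$ geodesic triangles. Their angles add up to at least the sum $q\pi-\tau$ of the angles of the polygon, so their total area is at most $\tau-2\pi$. (Degenerate fans follow by continuity.) Thus
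$$|\theta[\D]|\le\pi.$$

For $\Pi$ all the axes lie in $\HH^2$. In the Klein model they are the sides of $\Pi$ and the polars of its corners. The polars truncate $\Pi$ to a convex right-angled $2n$-gon, so $|\theta[\Pi]|=(n-2)\pi$.

Given a signed dissection with $m$ nondegenerate triangles, apply a general complex projective transformation $g$ close to the identity. Then $\theta$ is defined on all flags involved, and by continuity $m\pi\ge|\theta[g\Pi]|>(n-3)\pi$. So $m\ge n-2$. For an inscribed polygon, shrink the ellipse slightly.

(c) The signed dissections with $n-3$ possibly degenerate triangles form a closed subset of $\{\text{shapes}\}\times(\PP^2)^{3(n-3)}$. Its projection is closed and consists of the shapes that are not tight. By (b) it omits the regular $n$-gon.
\end{proof}

\section{The variety of areas}

\begin{thm}\label{thm:main}
Let $\Pi$ be a tight $n$-gon shape, let $\T$ be any triangulation with $n$ corners, and let $X$ be any irreducible component of $X_\Pi(\T)$.
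\begin{enumerate}
\item[(a)] If $X$ has $b$ pairwise disjoint null sets, then $\codim V(X)\ge n-3+b$.
\item[(b)] If $X$ has no null set, then $\codim V(X)=n-3$. Moreover, among drawings in $X$, a general area vector determines the living triangles up to finitely many possibilities.
\end{enumerate}
\end{thm}

The proof has an algebraic half, which applies to all signed dissections, and a combinatorial half, which uses the fact that $T$ is a disk. We begin with the algebra.

\begin{lem}\label{lem:upper}
Let $\D_1,\dots,\D_m$ be an affine signed dissection of a tight shape over a field $K\supset\C$. Then at most $m-n+2$ of the areas are algebraically independent over $\C$.
\end{lem}

\begin{proof}
If $A_1,\dots,A_r$ are independent, then some valuation ring of $K$ contains $\C$ and has $A_1,\dots,A_r$ in its maximal ideal. By Lemma \ref{lem:reduce}, the triangles $\bar\D_{r+1},\dots,\bar\D_m$ form a signed dissection. So $m-r\ge n-2$.
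\end{proof}

\begin{prop}\label{prop:rigid}
Let $\Pi$ be tight, and let $Z\subset(\C^2)^{3m}$ be an irreducible closed set of signed dissections of $\Pi$. Suppose that some member of $Z$ has no degenerate triangle and no null set, and that $\dim Z\ge m-n+2$. Then $\dim Z=m-n+2$, and the area map $A:Z\to\C^m$ is generically finite.
\end{prop}

\begin{proof}
Let $r=\dim Z$. For a linear function $\xi$ on $\C^2$, consider the projective transformations $g_t(v)=v/(1+t\xi(v))$. We have $g_t^{-1}=g_{-t}$ and $\Area(g_t\D)=\Phi_\D(1+t\xi)$. Let $W\subset\C^m\times\C$ be the closure of the image of the rational map
$$\psi:Z\times\C\dashrightarrow\C^m\times\C,\qquad(\rho,t)\mapsto(A(g_t\rho),t).$$
Let $\rho_0$ be a member with no degenerate triangle and no null set. By Lemma \ref{lem:transform}, we can choose $\xi$ so that $g_1\rho_0$ and $g_1\Pi$ are affine and $A(g_1\rho_0)$ has no vanishing subsum. By Corollary \ref{cor:finite} applied to $g_1\Pi$, the fiber of $\psi$ through $(\rho_0,1)$ is finite. Hence $\dim W=r+1$.

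The set $W\cap\{t=0\}$ contains $A(Z)\times\{0\}$, so it has a component $W_0$, and $\dim W_0=r$. We will show that $W_0$ lies in the closure of $A(Z)$.

Let $\D_1,\dots,\D_m$ be the generic point of $Z$, and put $A_i=\Area(g_t\D_i)$. Choose a valuation ring $\OO$ of $\C(Z)(t)$ that dominates the local ring of $W$ along $W_0$. Then $\bar t=0$, each $A_i$ lies in $\OO$, and $(\bar A_1,\dots,\bar A_m)$ is the generic point of $W_0$.

Let $B$ be the set of $i$ for which $g_t\D_i$ is unbounded. The $g_t\D_i$ form a signed dissection of $g_t\Pi$, which reduces to $\Pi$. By Lemma \ref{lem:reduce}, those with $i\notin B$ reduce to an affine signed dissection of $\Pi$ with areas $\bar A_i$. This has two consequences. By Lemma \ref{lem:upper}, at most $m-|B|-n+2$ of these areas are independent. By comparing total areas, $\sum_{i\in B}\bar A_i=0$. Therefore $r\le m-n+2$, with strict inequality if $B\ne\emptyset$.

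Our hypothesis now gives $r=m-n+2$ and $B=\emptyset$. Since $\bar t=0$, the triangles $\D_i=g_{-t}(g_t\D_i)$ are also bounded, with the same reductions as the $g_t\D_i$. These reductions form a point of $Z$ over the residue field, and its area vector is the generic point of $W_0$. So $A(Z)$ has dimension $r$.
\end{proof}

To apply the proposition we need a lower bound for the dimension of a family of drawings. The bound must not count motions of vertices that lie on no living triangle. It is convenient to record lines as well as points.

\begin{defn}[Diagram]
A \emph{diagram} is a connected plane bipartite multigraph $G$, with \emph{point nodes} and \emph{line nodes}, such that the outer face is bounded by a simple $2n$-cycle (the \emph{frame}) and each inner face has a boundary walk of length at most $6$. A \emph{realization} $\rho$ sends nodes to points and lines of $\C^2$, edges to flags, and the frame to the corners and sides of $\Pi$. The realizations form a variety $R(G)$, possibly reducible.
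\end{defn}

The three points of a face of length $6$ form a triangle. We call a face \emph{degenerate} if this triangle is degenerate or if the face is shorter. The classes of the nondegenerate faces inside any cycle add up to the class of the polygon formed by the points of that cycle. In particular, they add up to zero if the cycle has length at most $4$.

\begin{lem}\label{lem:lower}
Let $\Pi$ be any shape. Let $X$ be a component of $X_\Pi(\T)$ with $m$ living triangles and no null set. Let $Z\subset(\C^2)^{3m}$ be the closure of the set of positions of the living triangles. Then $\dim Z\ge m-n+2$.
\end{lem}

\begin{proof}
We first build a diagram. Choose a spanning tree in the dual graph of each $S_j$. Double each interior edge of $T$ that does not cross one of these trees. Put a point node at each vertex and a line node in the middle of each edge. Finally, inside each triangle of each $S_j$, pinch the three line nodes together.

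The result has one line node for each $S_j$, adjacent to all of $C_j$, and its inner faces have length $2$, $4$ or $6$. The frame is simple, since no condition contains three corners when $X_\Pi(\T)\ne\emptyset$. Forgetting the lines maps $R(G)$ onto $X_\Pi(\T)$. So some component $R$ of $R(G)$ dominates $X$.

We now simplify $G$. At every stage we keep a component $R$ whose generically nondegenerate faces sweep out $Z$.

\emph{Step 1.} Suppose $G$ is not $2$-connected, and let $G'$ be the block containing the frame. The rest of $G$ consists of pieces attached to $G'$ at single nodes. If a face $F$ of $G'$ contains such a piece, then $\partial F$ is a proper part of the boundary walk of a face of $G$, so it has length at most $4$. As there is no null set, all faces of $G$ inside $F$ are degenerate. The affine group is transitive on points and on lines, so $R(G)\to R(G')$ is a locally trivial fibration. Hence $R$ dominates a component of $R(G')$, and we pass to $G'$.

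\emph{Step 2.} Suppose $G$ is $2$-connected, so that faces are bounded by cycles, and suppose some inner face is degenerate on $R$. If it has length $2$, delete one of its edges that is not in the frame. Otherwise, in each realization in $R$, two of its points or two of its lines coincide. By irreducibility, one such pair of nodes coincides throughout $R$. They are not both in the frame. Pinch them together across the face to get a diagram $G'$. Then $R\subset R(G')\subset R(G)$, so $R$ is a component of $R(G')$.

Each step lowers the total number of nodes and edges. We end with a diagram whose inner faces are $m$ generically nondegenerate hexagons. Their triangles determine the image of every node, so $\dim Z=\dim R$. There are $3m+n$ edges and, by Euler's formula, $2m+n+1$ nodes. Outside the frame, each node gives two parameters and each edge gives one equation. Thus
$$\dim R\ge 2(2m-n+1)-(3m-n)=m-n+2.\qedhere$$
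\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U\subset\C^m$ be the closure of the set of area vectors of $X$. If $0\in U$, then some valuation ring of $\C(X)$ containing $\C$ has all the areas in its maximal ideal. Lemma \ref{lem:reduce} would then give $[\Pi]=0$. So $0\notin U$, and $U$ meets each line through the origin in a finite set. It follows that
$$\codim V(X)=m-1-\dim U.$$

For (a), let $B_1,\dots,B_b$ be disjoint null sets with $s$ triangles in all. The other $m-s$ living triangles form a signed dissection over $\C(X)$, and the areas in each $B_j$ add up to zero. By Lemma \ref{lem:upper},
$$\dim U\le(m-s-n+2)+(s-b)=m-n+2-b.$$

For (b), Lemma \ref{lem:lower} shows that Proposition \ref{prop:rigid} applies to $Z$. Hence $Z\to U$ is generically finite and $\dim U=m-n+2$.
\end{proof}

\section{Squares and the Monsky polynomial}\label{sec:squares}

In this section $n=4$, so every shape is tight.

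\begin{cor}\label{cor:hyper}
Let $\T$ be any triangulation of a quadrilateral, and let $X$ be any component of $X_\Pi(\T)$. Then $V(X)$ is the zero set of one irreducible homogeneous polynomial if and only if $X$ has no null set.
\end{cor}

We now give a combinatorial hypothesis that singles out one such component.

\begin{defn}[Simple]
A triangulation is \emph{simple} if
\begin{itemize}
\item each $S_j$ forms a closed disk that has no interior vertices and contains every edge of $T$ with both ends in $C_j$;
\item each condition contains at most two corners;
\item any two conditions share at most one vertex.
\end{itemize}
\end{defn}

In the language of \cite{AP14}, the first item excludes mosquitos and separating conditions.

A simple triangulation has a natural diagram $G$. Take a point node for each vertex, and a line node for each condition and for each edge lying in no $S_j$. Join them by containment, placing the node of $C_j$ inside the disk $S_j$. The inner faces are hexagons, one for each triangle outside $\bigcup S_j$, and $G$ has no cycle shorter than $6$. We call a realization \emph{faithful} if distinct nodes have distinct images and nonadjacent nodes are not incident.

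\begin{thm}\label{thm:square}
Let $\T$ be a simple triangulation of a quadrilateral $\Pi$. Let $X^\circ$ be the set of drawings in which the triangles outside $\bigcup S_j$ are nondegenerate and include no null set. If two conditions that contain parallel sides of $\Pi$ share a vertex, then there are no drawings. In all other cases:
\begin{enumerate}
\item[(a)] $X^\circ$ is nonempty, irreducible and rational;
\item[(b)] a general drawing in $X^\circ$ is faithful;
\item[(c)] $V(X^\circ)$ is an irreducible hypersurface.
\end{enumerate}
\end{thm}

When $\Pi$ is the unit square, this hypersurface is defined over the rationals. Its primitive integer equation, unique up to sign, is the \emph{Monsky polynomial} $p(\T)$.

We need two lemmas about plane graphs. A node is \emph{low} if it has degree at most $2$.

\begin{lem}\label{lem:faithful}
Let $H$ be a plane bipartite graph with no cycle shorter than $6$. Its faithful realizations in $\PP^2$, with no nodes pinned, form a nonempty irreducible variety.
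\end{lem}

\begin{proof}
We induct on the number of nodes, the case of at most two being clear. Otherwise $H$ has three low nodes $a,b,c$. Indeed, on a component with at least three nodes, the sum of $3-\deg$ is at least $5$ for a tree and at least $6$ otherwise, by Euler's formula. Each node contributes at most $2$. In smaller components all nodes are low.

Let $I_a$ be the set of realizations that are faithful on $H-a$. It is a bundle over the faithful realizations of $H-a$ with fiber $\PP^{2-\deg a}$, so it is nonempty and irreducible. Faithfulness is a condition on pairs of nodes, so the set we want is $I_a\cap I_b\cap I_c$. By symmetry it suffices to show that $I_a\cap I_b\ne\emptyset$.

Both $I_a$ and $I_b$ are open in the set $J$ of realizations that are faithful on $H-a-b$. So we need only show that $J$ is irreducible. We obtain $J$ by placing $a$ and $b$ in turn. If they are nonadjacent, or if one of them has degree $1$ and is placed last, each step is a bundle as above. Otherwise there is a path $a_1,a,b,b_1$. The nodes $a_1,b_1$ are nonadjacent, so their images are not incident. Any choice of $\rho(a)$ incident to $\rho(a_1)$ therefore differs from $\rho(b_1)$, and it determines $\rho(b)$. In each case $J$ is irreducible.
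\end{proof}

Call an ordering of the nodes of $G$ \emph{admissible} if it begins with the frame and every other node has at most two earlier neighbors.

\begin{lem}\label{lem:order}
Let $G$ be the diagram of a simple triangulation of a quadrilateral, and let $v$ be a node outside the frame. There is an admissible ordering in which the frame is followed either by $v$, or by $w,v$, where $w$ is adjacent to two opposite frame nodes and is the only earlier neighbor of $v$.
\end{lem}

\begin{proof}
Let $H$ consist of the frame, a connected subgraph $L$ disjoint from it, and the $g$ edges of $G$ between them. Let $u\in L$, and suppose all other nodes of $L$ have degree at least $3$ in $H$. We claim that $u$ is low, and that either $L=\{u\}$ or $L$ is an edge $uw$ with $\deg u=1$ and $\deg w=3$.

If $g=0$, this follows from the count of low nodes in Lemma \ref{lem:faithful}. Let $g\ge1$, and let $\varepsilon$ be the sum of $(\text{length}-6)$ over the inner faces of $H$. Each term is nonnegative, and Euler's formula gives
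$$\varepsilon=2-2g+2\sum_{x\in L}(3-\deg x)\le8-2g-2\deg u.$$
If $\deg u=1$, the face containing $u$ has length at least $8$, so $\varepsilon\ge2$. In all cases, then, $g\le2$. Let $\omega$ be the length of the outer boundary walk of $L$. The $g$ faces along the frame have total length $8+2g+\omega$, so $\varepsilon\ge8-4g+\omega$. Thus $\omega\le2g-2\deg u\le4-2\deg u$, which proves the claim.

Now repeatedly delete from $G$ low nodes other than $v$ and the frame nodes. By the claim, we can continue until only the frame and $v$, or the frame and $w,v$, remain. Two frame neighbors of one node must be opposite, since there are no $4$-cycles. Listing the deleted nodes last, in reverse order, completes the ordering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Parallel sides do not meet in $\C^2$, which proves the first assertion. Assume we are not in that case. The lines of a drawing in $X^\circ$ are determined by its triangles, so we regard $X^\circ$ as an open subset of $R(G)$. Let $m$ be the number of inner faces.

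Fix an admissible ordering. Let $\Omega$ be the set of realizations in $\PP^2$, with frame $\Pi$, in which the earlier neighbors of each node have distinct images. It is built from a point by repeatedly passing to an open subset and forming a bundle with fiber $\PP^2$, $\PP^1$ or a point. It contains all faithful realizations with frame $\Pi$. These exist by Lemma \ref{lem:faithful}, because any two quadrilaterals are projectively equivalent. So $\Omega$ is irreducible and rational, and the faithful realizations are dense in it, whatever the ordering.

For a point node $v$ outside the frame, use the ordering of Lemma \ref{lem:order}. Then $\rho(v)$ ranges over a dense subset of the plane, or of a side or diagonal line of $\Pi$, or else it is the intersection of two nonparallel sides. So a general faithful realization has all its points in $\C^2$. Its faces are nondegenerate. It has no null set, because the boundary of a nonempty set of inner faces is a nonzero cycle in $G$, and distinct edges give distinct flags. Thus $X^\circ\cap\Omega$ is dense and open in $\Omega$.

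To finish (a) and (b), we show that every component $R$ of $X^\circ$ meets $\Omega$. Suppose not. Let $a$ be the last node whose two earlier neighbors $b,c$ have the same image throughout $R$. We will split $a$ in two and obtain a family of signed dissections that is too large.

The edges $ab$ and $ac$ divide the faces around $a$ into two nonempty sectors. Replace $a$ by a node $a'$ in the faces and edges of one sector, and by $a''$ in the other. Let $\rho$ vary near a general point of $R$. Keep the images of the nodes before $a$, put $a'$ at $\rho(a)$, and let $a''$ move slightly while staying incident to $\rho(b)=\rho(c)$. Each later node has at most two earlier neighbors, with distinct images. So the later nodes can be adjusted one at a time, holomorphically, to preserve all incidences, with no change when $a''=a'$.

The $m$ triangles obtained in this way still form a signed dissection of $\Pi$. Indeed, interior edges other than $ab$ and $ac$ cancel as before. In the first sector, the edges $a'b$ and $a'c$ give the same flag with opposite signs, and likewise in the second sector. The Zariski closure $Z$ of this family is irreducible, since the family is parametrized by a connected complex manifold. It properly contains the closure of the family given by $R$, on which $a'=a''$. By Lemma \ref{lem:lower}, $\dim Z\ge m-1$. This contradicts Proposition \ref{prop:rigid}.

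Finally, $X^\circ$ is open in $X_\Pi(\T)$, so its closure is a component. Part (c) now follows from Corollary \ref{cor:hyper}.
\end{proof}

\section{Consequences for dissections}

Let $D$ be a classical dissection of a real convex $n$-gon $\Pi$ into $m$ triangles. We recall from \cite{AP22} how $D$ becomes a drawing. Consider the sides of the triangles and of $\Pi$, under the equivalence relation generated by overlapping in a segment. Slit open each class that involves at least three vertices, and triangulate the resulting polygon by diagonals. These polygons are the sets $S_j$ of a simple triangulation $\T(D)$, whose vertices are those of $D$.

For these triangulations, a maximum principle of the kind used in \cite{KS} takes the place of tightness.

\begin{thm}\label{thm:classical}
The dissection $D$ is a smooth point of $X_\Pi(\T(D))$. The component $X$ containing it has dimension $m-n+2$, and $\codim V(X)=n-3$.
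\end{thm}

\begin{proof}
Call a vertex $v$ \emph{flat} if it is interior to a side $a_vb_v$ of a triangle or of $\Pi$. No corner is flat. Suppose there are $\beta$ flat vertices and $\alpha$ other non-corner vertices. Adding angles gives $2\alpha+\beta=m-n+2$.

Every drawing near $D$ satisfies equations
$$\rho(v)=(1-t_v)\rho(a_v)+t_v\rho(b_v)\qquad(v\text{ flat}),$$
with $0<t_v<1$ at $D$. This linear system for the flat vertices is invertible at $D$. Otherwise some real homogeneous solution, vanishing on the other vertices, would have a positive maximum. The set of vertices attaining it would be closed under $v\mapsto a_v,b_v$, which is impossible at an extreme point of that set in $D$.

So near $D$ the solutions form a manifold $M$ of dimension $2\alpha+\beta$, whose coordinates are the $t_v$ and the positions of the $\alpha$ free vertices. The areas of $D$ are positive, so no component through $D$ has a null set. By Lemma \ref{lem:lower}, each such component has dimension at least $\dim M$. Hence $X_\Pi(\T(D))$ coincides with $M$ near $D$.

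By Corollary \ref{cor:finite} (compare \cite{frolov}), the fiber of the area map through $D$ is finite. The total area is a nonzero constant, so $\dim V(X)=m-n+2$.
\end{proof}

In \cite{AP22} a dissection is called \emph{generic} if no line contains two intersecting conditions.

\begin{cor}\label{cor:generic}
Every classical dissection $D$ of a square is a limit of generic classical dissections with the same triangulation.
\end{cor}

\begin{proof}
The real points of $M$ near $D$ are Zariski dense in $X$. By Theorem \ref{thm:square}(b), faithful ones come arbitrarily close to $D$. They are signed dissections by positively oriented triangles. Comparing winding numbers shows that they are classical dissections.
\end{proof}

\section{Examples}

\begin{example}[A pinwheel]\label{ex:pinwheel}
Let $e_1,e_2,e_3$ span $\R^2$ and have sum zero. Consider the shape $\Pi=(e_1,2e_1,e_2,2e_2,e_3,2e_3)$. Let $T$ have one interior vertex $v$, joined to all six corners. Impose the three conditions $\{v,P_{2i-1},P_{2i}\}$. The only drawing has $\rho(v)=0$, and it is a classical dissection of the nonconvex hexagon $\Pi$ into three triangles. There is no null set, but $V$ is a point of $\PP^2$, so its codimension is $2<n-3$.

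Attaching further triangles along the boundary, each with a new corner in general position, gives codimension $n-4$ for every $n\ge6$. So the hypothesis on the shape cannot be dropped from Theorem \ref{thm:main}.
\end{example}

\begin{example}[Contiguity is needed]
Join one interior vertex $v$ to the corners of a square $PQRS$. Require $P,v,R$ to be collinear, although they do not form a triangle of $T$. There is no null set, but the areas fill only a line in $\PP^3$. So part (b) of Theorem \ref{thm:main} does not extend to arbitrary sets of vertices. Part (a) does, since its proof applies to any irreducible family of drawings.
\end{example}

\begin{example}[A reducible space of drawings]\label{ex:reducible}
Again join $v$ to the corners of $PQRS$. Subdivide the triangle $PQv$ into the seven triangles
$$PQa,\quad Qvb,\quad vPc,\quad abc,\qquad Pac,\quad Qba,\quad vcb,$$
and make each of the first four a condition. This triangulation is simple. The drawings with $v$ off the line $PQ$ form an open set of dimension $2+3-1=4$. The drawings with $v,a,b,c$ all on that line form an irreducible closed set, also of dimension $4$. All other drawings have $v\in\{P,Q\}$ and form a set of dimension $3$. So the space of drawings is reducible, although any two conditions share just one vertex.

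Let $A_1,A_2,A_3$ be the areas of the last three triangles in the list, and let $B,C,D$ be those of $QRv$, $RSv$, $SPv$. The two families of dimension $4$ give the hypersurfaces
$$A_1+A_2+A_3-B+C-D=0\qquad\text{and}\qquad B-C+D=0,$$
in $\PP^5$ and $\PP^2$ respectively, as Corollary \ref{cor:hyper} predicts.
\end{example}

\begin{example}[A component with null sets]\label{ex:null}
In Example \ref{ex:reducible}, subdivide each of $Pac$, $Qba$, $vcb$ into three triangles with a new free vertex. The triangulation is still simple, and the drawings with $v,a,b,c$ on the line $PQ$ form a component of dimension $10$. Its general member has distinct vertices, and all twelve triangles outside the conditions are nondegenerate. It is therefore a generalized dissection in the sense of \cite{AP22}. In every nearby drawing the four conditions lie on one line, so it is not a limit of generic drawings.

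The three new subdivisions are disjoint null sets. By Theorem \ref{thm:main}, the area variety of this component has codimension at least $4$. Thus null sets must be excluded in the definition of $X^\circ$, even though no single condition separates.
\end{example}

\end{document}
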